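\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem*{thrmA}{Theorem A}
\newtheorem*{thrmB}{Theorem B}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{ques}[prop]{Question}

\numberwithin{equation}{section}

\let\ge=\geqslant
\let\le=\leqslant
\newcommand\dist{\mathrm{dist}}
\newcommand\exc{\mathrm{exc}}
\newcommand\op{\mathord{\wedge}}
\newcommand\ut{\mathord{\bullet}}
\newcommand\size[1]{\vert#1\vert}
\newcommand\xb{\overline{x}}
\newcommand\yb{\overline{y}}

\begin{document}

\title{On the rotation distance in periodic families of binary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the rotation distance in explicit one-parameter families of pairs of binary trees. We prove that it is undecidable whether the distance in such a family is asymptotic to $3/2$ times the size. We also show that the sets of parameters for which it is at most $3/2$ times the size are exactly the spectra of first-order sentences.
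\end{abstract}

\maketitle

A \emph{rotation} in a finite binary rooted tree replaces a subtree $T_1 \op (T_2 \op T_3)$ with $(T_1 \op T_2) \op T_3$, or conversely. For trees $T, T'$ with the same number~$n$ of inner nodes, the \emph{rotation distance} $\dist(T, T')$ is the least number of rotations leading from one to the other. It is also the flip distance between two triangulations of an $(n+2)$-gon.

Sleator, Tarjan, and Thurston~\cite{STT} showed by hyperbolic geometry that the largest possible distance is $2n-6$ for large~$n$. Dehornoy~\cite{Deh} looked for combinatorial methods that would compute distances. He obtained the lower bounds $\frac32 n + O(1)$, $\frac53 n + O(1)$, and $2n - O(\sqrt n)$, each from an explicit family of pairs of trees, and he conjectured the exact distance in further families. Pournin~\cite{Pou} then proved combinatorially that the maximum is $2n-6$ for all $n > 10$; see~\cite{MaT} for an approach by flows. Recently, Dorfer~\cite{Dor} proved that computing the distance is NP-hard.

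The latter result concerns arbitrary pairs, whereas the families of~\cite{Deh} are very regular. Their trees are written by repeating a few fixed blocks~$m$ times, possibly in a nested way. We call such families \emph{periodic} (Definition~\ref{D:Pattern}). NP-hardness leaves room for a general method that would give a formula for the distance in every periodic family, or at least its leading term. The purpose of this paper is to prove that there is no such method.

\begin{thrmA}
No algorithm decides, given a periodic family $(T_m, T'_m)_{m \ge 1}$, whether
$$\lim_{m \to \infty} \frac{\dist(T_m, T'_m)}{\size{T_m}} = \frac32$$
holds, even under the promise that the limit exists.
\end{thrmA}

One can say precisely how irregular the distance may be inside a single family. The \emph{spectrum} of a first-order sentence is the set of the cardinalities of its finite models. By a theorem of Jones and Selman~\cite{JoS}, a set of positive integers is a spectrum if and only if some nondeterministic Turing machine recognizes its elements~$m$ in time polynomial in~$m$.

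\begin{thrmB}
A set $L$ of positive integers is a spectrum if and only if there exists a periodic family $(T_m, T'_m)_{m \ge 1}$ satisfying
$$L = \{\, m \ge 1 \mid \dist(T_m, T'_m) \le \tfrac32 \size{T_m} \,\}.$$
\end{thrmB}

For instance, there is a periodic family in which the above inequality holds exactly when $m$ is prime. There is another one whose distance function cannot be evaluated in time polynomial in~$\log m$, and this requires no unproved hypothesis. Also, no consistent effective theory proves all true lower bounds for periodic families.

The proofs go from tilings to graphs, and from graphs to trees. For the last step we use blown-up triangulations and their conflict graphs. This idea is Dorfer's~\cite{Dor}, who adapted it from the work of Bjerkevik, Kleist, Ueckerdt, and Vogtenhuber on spanning trees~\cite{BKUV}. We give a short proof of the estimate we need, using Dehornoy's collapsing. The first step is of a familiar kind: see~\cite{GoI, JeV} for tilings of boards and their connection with nondeterministic exponential time, and~\cite{Tro} for periodic planar problems. The new ingredient lies in between. It is a single block of points that converts a two-page drawing of a graph into a pair of trees \emph{letter by letter}, and therefore preserves periodicity.

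These results have limits. The trees we construct are not thin in the sense of~\cite{Deh}, and our method says nothing about families whose distance is close to the maximal value~$2n$. Both cases remain open, see Section~\ref{S:Further}.

Section~\ref{S:Patterns} fixes the notation. In Section~\ref{S:Forks} we attach two trees to a diagram of forks and estimate their distance. Section~\ref{S:Graphs} codes graphs by forks, and Section~\ref{S:Tilings} codes tilings by graphs. Theorems~A and~B are proved in Section~\ref{S:Main}.

We call a polynomial \emph{positive} if it is nonzero and its coefficients are nonnegative integers.

\section{Trees, triangulations, and patterns}
\label{S:Patterns}

\subsection{Trees and triangulations}

Trees are finite, binary, rooted, and ordered, and the size~$\size T$ is the number of inner nodes. The \emph{code} of a tree is its postfix expression in the letters~$\ut$ and~$\op$. The code of a leaf is~$\ut$, and the code of $T_0 \op T_1$ is that of~$T_0$, followed by that of~$T_1$, followed by~$\op$.

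We identify a size~$n$ tree with a triangulation of the convex polygon with vertices $0, 1, \dots, n+1$. The $i$th leaf is the side $\{i-1, i\}$, and the subtree with leaves $i+1$ to~$j$ is the chord $\{i, j\}$. Rotations then become flips~\cite{STT}. A \emph{path} is a sequence of triangulations in which consecutive entries differ by one flip. Each side~$e$ of the polygon lies in one triangle, whose third vertex we call the \emph{apex} of~$e$.

\begin{lemm}
\label{L:Basic}
$(i)$ Two triangulations of an $N$-gon are connected by a path of length at most $2(N-3)$ along which all their common diagonals stay present.

$(ii)$ Collapsing a side~$e$, that is, erasing the corresponding leaf in every tree, transforms a path of length~$\ell$ in which the apex of~$e$ changes $c$~times into a path of length $\ell - c$.
\end{lemm}

\begin{proof}
$(i)$ Choose a vertex in each of the regions delimited by the common diagonals. Unless a region is triangulated by the fan from its chosen vertex, some flip inside the region adds a diagonal at that vertex. So both triangulations reach the same union of fans in at most $N-3$ flips.

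$(ii)$ This is a case of~\cite[Section~4]{Deh}. A rotation becomes trivial if the erased leaf is one of the three subtrees it involves, and it remains a rotation otherwise. The first case is the one in which the apex of~$e$ changes.
\end{proof}

\subsection{Patterns}

\begin{defi}
\label{D:Pattern}
A \emph{pattern} is an expression formed from finitely many letters by means of concatenation and of the operation $E \mapsto (E)^m$, where $m$ is a fixed formal symbol. Each value $m \ge 1$ turns a pattern into a word. A \emph{periodic family} is a sequence $(T_m, T'_m)_{m \ge 1}$ of pairs of trees of equal size whose codes are given by two patterns in~$\ut$ and~$\op$.
\end{defi}

By nesting and concatenating powers, any positive polynomial in~$m$ can be used as an exponent. The reverse of a pattern is a pattern, and so is the result of replacing each letter with a pattern. Patterns with two exponent symbols~$i, j$ are defined similarly. They become patterns in~$m$ when positive polynomials are substituted for~$i$ and~$j$.

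\begin{exam}
The bound $2n - O(\sqrt n)$ of~\cite{Deh} comes from the trees with codes
$$\ut^{p^2} \, \ut \, \big((\ut\op)^p \, \op^p\big)^p
\quad\text{and}\quad
\ut^{p^2} \, \ut \, \op^p \, (\ut\op\op)^{p(p-1)} \, (\ut\op)^p.$$
For $p = m+1$, they make a periodic family.
\end{exam}

\section{Using forks}
\label{S:Forks}

We now describe pairs of trees whose distance is governed, up to a small error, by a directed graph. Up to notation, these are the blow-ups and conflict graphs of~\cite{Dor}.

\subsection{Fork diagrams}

Two pairs of points on a line are said to \emph{cross} if their four points are distinct and alternate.

\begin{defi}
A \emph{fork diagram}~$D$ with $k \ge 1$ forks consists of $3k$ distinct points on a line, grouped into triples called \emph{forks}. A fork~$x$ has a \emph{handle}~$g(x)$, an \emph{upper tip}~$a(x)$, and a \emph{lower tip}~$b(x)$. Its \emph{upper chord} is $\{g(x), a(x)\}$ and its \emph{lower chord} is $\{g(x), b(x)\}$. We require that no two upper chords cross, and that no two lower chords cross.

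We write $x \to y$ if the upper chord of~$x$ crosses the lower chord of~$y$. A set of forks is \emph{acyclic} if it includes no cycle of~$\to$. We let $\varphi(D)$ be the least number of forks whose removal leaves an acyclic set.
\end{defi}

The \emph{code} of~$D$ has one letter for each point, from left to right. The letter says whether the point is a handle, an upper tip, or a lower tip, and whether it is the left or the right end of each of its chords.

\begin{defi}
\label{D:Trees}
For $p \ge 1$, the code of the tree $T(D, p)$ consists of the letter~$\ut$ followed by one word for each point of~$D$, according to the table
$$\begin{array}{l|l}
\text{lower tip} & \ut\op\\
\text{upper tip, left end of its chord} & \ut\\
\text{handle, right end of its upper chord} & (\ut\op)^p \, \op \, \ut\op\\
\text{handle, left end of its upper chord} & \ut^p \, \ut\\
\text{upper tip, right end of its chord} & \op^p \, \op \, \ut\op
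\end{array}$$
The tree $T'(D, p)$ is defined by exchanging ``upper'' and ``lower''.
\end{defi}

Here is the meaning of the table. In the polygon, each tip becomes a vertex, each handle becomes a run of $p$~consecutive sides, and one more side is put before, between, and after the points of~$D$. Reading from left to right, we start a new subtree at the left end of each upper chord, and we attach it to the enclosing subtree at the right end. As the upper chords do not cross, this does define a tree. Both trees have size $k(p+3)$, and every side in the handle of~$x$ has apex~$a(x)$ in $T(D, p)$ and apex~$b(x)$ in $T'(D, p)$.

For $p = 1$ we call the polygon the \emph{skeleton}. It has $4k+2$ vertices, and the handle of~$x$ is a single side~$e_x$. The trees for a general~$p$ are obtained by cutting each~$e_x$ into $p$~sides and replacing the triangle on~$e_x$ with a fan from its apex.

\begin{prop}
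\label{P:Forks}
For every diagram~$D$ with $k$~forks and every $p \ge 1$, we have
\begin{equation}
\label{E:Forks}
-2k \ \le\ \dist(T(D, p), T'(D, p)) - (k + \varphi(D))\, p \ \le\ 16k^2.
\end{equation}
\end{prop}

\begin{exam}
The six points $g(x), a(y), b(x), g(y), a(x), b(y)$, in this order, satisfy $x \to y \to x$. So we have $k = 2$ and $\varphi(D) = 1$, and we obtain trees of size $2p+6$ at distance $3p + O(1)$.
\end{exam}

\subsection{The lower bound}

For the induction, we allow the handle of each fork~$x$ to have its own number $p_x \ge 1$ of sides. The left inequality of~\eqref{E:Forks} follows from the next lemma, as the minimum it involves is then $(k + \varphi(D))(p-1)$.

\begin{lemm}
Every path between the two trees has length at least
\begin{equation}
\label{E:Min}
\min_{Y \text{ acyclic}} \Big( \sum_{x \in Y} (p_x - 1) + 2 \sum_{x \notin Y} (p_x - 1) \Big).
\end{equation}
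\end{lemm}

\begin{proof}
We use induction on $\sum p_x$. Let $(U_0, \dots, U_\ell)$ be a path, and let $Z$ be the set of forks~$x$ with $p_x \ge 2$. The apex of every side in a handle changes at least once along the path.

Assume first that it changes at least twice for some side in the handle of a fork~$x$ of~$Z$. Collapsing that side replaces $p_x$ with $p_x - 1$. By Lemma~\ref{L:Basic}$(ii)$, the length of the path drops by at least two, whereas \eqref{E:Min} drops by at most two. The induction hypothesis gives the result.

Otherwise, each side~$e$ in the handle of a fork~$x$ of~$Z$ changes apex exactly once, say between $U_{t(e)-1}$ and~$U_{t(e)}$. The quadrilateral of that flip consists of the ends of~$e$ and of the two tips of~$x$. So the times~$t(e)$ are pairwise distinct, and we have $\ell \ge \sum_{x \in Z} p_x$. It remains to see that $Z$ is acyclic.

Choose one side~$f_x$ in the handle of each~$x$ in~$Z$. The triangle on~$f_x$ with apex~$a(x)$ belongs to~$U_t$ for $t < t(f_x)$. The triangle on~$f_y$ with apex~$b(y)$ belongs to~$U_t$ for $t \ge t(f_y)$. If $x \to y$ holds, these triangles cross, so they never appear together. This gives $t(f_x) \le t(f_y)$, hence $t(f_x) < t(f_y)$. So $Z$ includes no cycle.
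\end{proof}

\subsection{The upper bound}

\begin{proof}[End of the proof of Proposition~\ref{P:Forks}]
Put $\varphi = \varphi(D)$. Choose an acyclic set $Y = \{x_1, \dots, x_{k-\varphi}\}$, numbered so that $x_i \to x_j$ implies $i < j$.

Let $x$ be a fork outside~$Y$, and let $v_0, \dots, v_p$ be the vertices of its handle. In each of the two trees, we successively flip the diagonals joining the tip to $v_1, \dots, v_{p-1}$. This creates the diagonals $\{v_0, v_2\}, \dots, \{v_0, v_p\}$, and from then on we treat $\{v_0, v_p\}$ as a single side. The total cost is $2(p-1)\varphi$.

We now work in the skeleton. Let $\Delta_i$ and~$\Delta'_i$ be the triangles on~$e_{x_i}$ with apexes $a(x_i)$ and~$b(x_i)$, and let $Q_i$ be the quadrilateral they span. For fixed~$i$, the triangles $\Delta'_j$ with $j < i$ and $\Delta_j$ with $j > i$ do not cross one another, and they cross neither~$\Delta_i$ nor~$\Delta'_i$. Indeed, each of the two families belongs to a triangulation, and $x_j \to x_l$ fails for $j > l$. They do not cross the chord $\{a(x_i), b(x_i)\}$ either. For they share no vertex with~$Q_i$, so a side crossing that chord would also cross a side of~$\Delta_i$ or of~$\Delta'_i$.

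Hence some triangulation~$V_i$ of the skeleton contains all these triangles, the sides of~$Q_i$, and~$\Delta_i$. Flipping the diagonal of~$Q_i$ gives a triangulation~$V'_i$ that contains~$\Delta'_i$. We consider the sequence
$$T(D, 1),\ V_1,\ V'_1,\ V_2,\ V'_2,\ \dots,\ V_{k-\varphi},\ V'_{k-\varphi},\ T'(D, 1).$$
Apart from the steps $(V_i, V'_i)$, consecutive entries have the same triangle on~$e_x$ for every~$x$ in~$Y$. By Lemma~\ref{L:Basic}$(i)$, they are connected by at most $8k$~flips that keep these triangles. Each such flip is also one flip in the large polygon, where the triangles are replaced with fans.

The step $(V_i, V'_i)$ takes $p$~flips in the large polygon. Up to a reflection, the cyclic order is $v_0, \dots, v_p, a, b$, and we replace $\{v_r, a\}$ with $\{v_{r+1}, b\}$ for $r = 0, \dots, p-1$. Altogether, the distance is at most
$$2(p-1)\varphi + p(k - \varphi) + 8k(k+1) \le (k + \varphi)p + 16k^2. \qedhere$$
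\end{proof}

\section{Coding graphs}
\label{S:Graphs}

The next step is to realize vertex cover numbers as values of~$\varphi$. The construction has to be the same at every vertex, whatever the directions in which the edges leave it.

\subsection{Book graphs}

For a graph~$G$ with vertex set~$V$, we let $\tau(G)$ be the least size of a set of vertices that meets every edge. The \emph{excess} of~$G$ is
$$\exc(G) = \tau(G) - \size V / 2.$$

\begin{lemm}
\label{L:Split}
The excess does not change when a vertex~$v$ is replaced with a path $s - r - t$ and each edge at~$v$ is attached to either~$s$ or~$t$. In particular, it does not change when an edge is subdivided an even number of times.
\end{lemm}

\begin{proof}
We have to show that $\tau$ increases by one. Given a cover of the old graph, we replace~$v$ with $s$ and~$t$ if $v$ is in the cover, and we add~$r$ otherwise. Conversely, consider a cover of the new graph. If it contains at least two of $s, r, t$, we replace them with~$v$. If not, it contains~$r$ and all former neighbours of~$v$, and we delete~$r$. Subdividing an edge twice is the case in which $t$ receives a single edge.
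\end{proof}

\begin{defi}
A \emph{book graph} is a nonempty finite simple graph whose vertices are linearly ordered and whose edges are divided into \emph{upper} and \emph{lower} edges, so that the edges of each kind are pairwise noncrossing and form a forest. Its \emph{code} has one letter for each vertex, in increasing order. The letter records four numbers: those of the upper edges and of the lower edges that join the vertex to an earlier vertex, and to a later one.
\end{defi}

\begin{prop}
\label{P:Graph}
With each book graph $G = (V, E)$ one can associate a diagram~$D(G)$ with $k = 3\size V + 2\size E$ forks that satisfies
\begin{equation}
\label{E:Graph}
\varphi(D(G)) = k/2 + \exc(G).
\end{equation}
The code of~$D(G)$ is obtained from the code of~$G$ by replacing each letter with a word that depends only on that letter.
\end{prop}

\subsection{The block of a vertex}

Each vertex~$v$ of~$G$ receives three forks $r, s, t$. Each edge receives two forks, one for each end, and we denote by~$\xb$ the other fork of the edge of~$x$.

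We list the edges of a given kind at~$v$ in the following order: first those that go to earlier vertices, starting from the nearest, then those that go to later vertices, starting from the farthest. Let $x_1, \dots, x_d$ be the forks for the ends at~$v$ of the upper edges, in this order. Let $y_e, \dots, y_1$ be those of the lower edges, in this order. The \emph{block} of~$v$ is the sequence of points
\begin{equation}
\label{E:Block}
\begin{gathered}
g(t),\ a(r),\ a(y_1), \dots, a(y_e),\ b(t),\quad
\underbrace{b(\yb_e), g(y_e), \dots, b(\yb_1), g(y_1)}_{\text{lower zone}},\\
b(s),\ g(r),\ a(t),\\
\underbrace{g(x_1), a(\xb_1), \dots, g(x_d), a(\xb_d)}_{\text{upper zone}},\quad
a(s),\ b(x_d), \dots, b(x_1),\ b(r),\ g(s).
\end{gathered}
\end{equation}
The diagram~$D(G)$ is the concatenation of the blocks of all vertices. The letters for the points of a block depend only on the letter of~$v$.

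\begin{lemm}
The sequence $D(G)$ is a fork diagram.
\end{lemm}

\begin{proof}
Call a chord \emph{long} if its ends lie in different blocks, and \emph{short} otherwise. In one block, the short upper chords are those of $t, r, y_1, \dots, y_e$, which are nested in this order, and that of~$s$, which lies to their right. None of them encloses a point of the upper zone, and all long upper chords have their ends in upper zones.

An upper edge with forks $x, \xb$ gives two long upper chords. Their ends appear in the order $g(x), a(\xb), g(\xb), a(x)$, where $x$ belongs to the earlier vertex, so they are nested. The chords of different upper edges do not cross, because the edges do not, and because of the order chosen at each vertex.

The lower chords are treated in the same way. The short ones are those of $s, r, x_1, \dots, x_d$, which are nested in this order, and that of~$t$, which lies to their left. None of them encloses a point of the lower zone.
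\end{proof}

\subsection{The cycles of $D(G)$}

Let $H$ be the graph whose vertices are the forks of~$D(G)$ and whose edges are, for every block,
\begin{equation}
\label{E:Edges}
\{s, r\}, \quad \{r, t\}, \quad \{s, x_i\}, \quad \{t, y_j\}, \quad
\{x_i, \xb_i\}, \quad \{y_j, \yb_j\}.
\end{equation}

\begin{lemm}
\label{L:Cycles}
A set of forks is acyclic if and only if it includes no edge of~$H$.
\end{lemm}

\begin{proof}[Proof of Proposition~\ref{P:Graph} from Lemma~\ref{L:Cycles}]
The lemma gives $\varphi(D(G)) = \tau(H)$. Now $H$ is obtained from~$G$ by replacing each vertex with a path $s - r - t$ and subdividing each edge twice. It has $k$~vertices, so Lemma~\ref{L:Split} gives $\tau(H) = k/2 + \exc(G)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:Cycles}]
We read on~\eqref{E:Block} all the crossings between an upper and a lower chord in which at least one chord is short. The upper chord of a fork in the left column crosses the lower chords of the forks in the right column:
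$$\begin{array}{c|l}
t & r,\ s,\ \text{all } y_j,\ \text{all } \yb_j\\
r & t,\ s,\ \text{all } y_j,\ \text{all } \yb_j\\
y_j & t,\ \yb_j,\ \text{and } y_l, \yb_l \text{ for } l > j\\
s & r,\ \text{all } x_i\\
x_i & s,\ r,\ \text{and } x_l \text{ for } l < i\\
\xb_i & s,\ r,\ x_i,\ \text{and } x_l \text{ for } l < i
\end{array}$$
A crossing between two long chords gives an arrow from a fork of an upper edge to a fork of a lower edge. There are no other arrows.

Every pair in~\eqref{E:Edges} carries arrows in both directions. For $\{x_i, \xb_i\}$ and $\{y_j, \yb_j\}$, the two arrows come from the two ends of the edge. So an acyclic set includes no edge of~$H$.

Conversely, assume that $Y$ includes no edge of~$H$. We divide the forks into three levels. The first one consists of the forks of upper edges, the second one of the forks $r$ and~$t$, and the third one of the forks~$s$ and the forks of lower edges. By the above list, an arrow inside~$Y$ either goes to a higher level, or joins forks of two upper edges with a common end, or joins forks of two lower edges with a common end.

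So a simple cycle in~$Y$ would consist of forks of edges of a single kind. As $Y$ contains at most one fork of each edge, it would give a cyclic sequence of distinct edges of a forest, each one adjacent to the next. In a forest, such edges all share one vertex~$v$, and no two of them share another vertex. Hence all arrows of the cycle come from the block of~$v$. But these arrows strictly decrease the index of an upper edge at~$v$, and strictly increase the index of a lower edge. This is a contradiction.
\end{proof}

\section{Coding tilings}
\label{S:Tilings}

\subsection{The defect of a board}

A \emph{tiling system} consists of a nonempty finite set of tiles, of two relations that specify which tiles may be horizontal and vertical neighbours, and of four subsets that specify which tiles may touch the four sides of a rectangular board. The system is \emph{free} if all tiles are allowed along all sides. A \emph{partial tiling} puts tiles on some cells of a board and obeys these rules.

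\begin{defi}
The \emph{defect} $\delta(w, h)$ is the least number of empty cells in a partial tiling of the board with $w$~columns and $h$~rows.
\end{defi}

\begin{prop}
\label{P:Tiling}
From a tiling system, one can compute a pattern in two exponents $i, j$ that gives, for all $i, j \ge 1$, the code of a book graph~$G_{i,j}$ with at least $ij$~vertices and
\begin{equation}
\label{E:Tiling}
\exc(G_{i,j}) = \delta(i+8, j+8).
\end{equation}
The pattern is a concatenation of fixed words raised to the powers $1$, $i$, $j$, $ij$, or of expressions $(E)^j$ where $E$ is a concatenation of fixed words raised to the powers $1$ or~$i$.
\end{prop}

The proof uses the classical crossover for vertex covers.

\begin{lemm}[Garey, Johnson, Stockmeyer~\cite{GJS}]
\label{L:Cross}
There exists a plane graph with four distinguished vertices on its outer face that has the following property. Assume that a graph is drawn in the plane with $c$~crossings. Replace each crossing with a copy of that plane graph, attaching the four loose ends to the distinguished vertices. Then $\tau$ increases by exactly~$13c$.
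\end{lemm}

\subsection{Proof of Proposition~\ref{P:Tiling}}

Put $w = i+8$ and $h = j+8$. We proceed in five steps.

\medskip
\noindent{\bf Step 1: a graph.} Consider the infinite graph with one vertex for each pair made of a cell of the square grid and a tile. Two vertices are adjacent if they lie in the same cell, or if they lie in neighbouring cells and their tiles are incompatible. We fix a drawing of this graph that is invariant under the translations of the grid. Vertices lie inside their cells. Each edge is a simple polygonal line with no horizontal segment, and it stays within the one or two cells of its ends. All vertices and bends are rational points, and all crossings are transversal double points interior to cells.

We keep the vertices that lie on the board and whose tile is allowed in their cell, together with the edges between them. The independent sets of the resulting graph~$\Gamma$ are the partial tilings. So, if $\Gamma$ has $N$~vertices, we have
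$$\exc(\Gamma) = N/2 - wh + \delta(w, h).$$

\medskip
\noindent{\bf Step 2: removing crossings.} We replace each crossing of~$\Gamma$ with a small copy of the graph of Lemma~\ref{L:Cross}. The copies are drawn with rational, nonhorizontal segments, in the same way at crossings that are translates of one another. Each replacement adds the same half-integer to the excess.

\medskip
\noindent{\bf Step 3: a book graph.} Choose an even integer~$M$, independent of~$i$ and~$j$, such that all vertices and bends have their ordinates in $(2/M)\mathbb Z$. Draw the horizontal lines with ordinates in $(1/M)\mathbb Z$, and subdivide each edge at every point where it meets a line. Every new edge is a segment between two consecutive lines.

Assume that an old edge has received an odd number of new vertices. By the choice of~$M$, it passes through a line transversally at one of them at least. We take the lowest such vertex, and the leftmost one in case of a tie, and we replace it with two nearby vertices $z', z''$ on the same line. The segment above the line ends at~$z'$, the segment below ends at~$z''$, and a flat arc just above the line joins~$z'$ to~$z''$. Now every old edge has been subdivided an even number of times. By Lemma~\ref{L:Split}, the excess has not changed.

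We order the vertices line by line from the bottom, running through the lines alternately from left to right and from right to left. The edges in the strips between consecutive lines are declared to be upper and lower alternately.

The vertices on the two lines of a strip form an interval of the order, and they appear in it as they do around the boundary of the strip. So the edges of one strip are noncrossing. They also form a forest: this is true for noncrossing segments between two lines, and each flat arc only adds a pendant vertex~$z''$. Different strips of the same kind use disjoint intervals. Hence we have obtained a book graph.

\medskip
\noindent{\bf Step 4: its code.} Assign each vertex to the cell that contains it, using half-open cells. All the above operations are local and commute with translations.

Say that the outermost cells along a side of the board are at distance~$0$ from that side. The side suppresses vertices only at distance~$0$ or outside the board. It therefore suppresses edges and crossings only in cells at distance at most~$1$. The edges that passed through these crossings stay in closed cells at distance at most~$2$. So the side has no influence on cells at distance~$4$ or more.

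It follows that the letters in a cell depend only on its four distances to the sides, each truncated at~$4$. Here we use that $M$ is even, so that the directions of the lines and the kinds of the strips repeat from one row of cells to the next. Thus each line contributes a word of the form $u v^i u'$, each row of cells contributes a concatenation of $M$ such words, and the $j$~middle rows contribute the same word. This gives a pattern of the required form. There is at least one vertex in each of the $ij$ middle cells.

\medskip
\noindent{\bf Step 5: normalizing the excess.} For the same reason, $N$ and the number of crossings of~$\Gamma$ are integer combinations of $1, i, j, ij$. So the excess of our book graph is
$$\delta(w, h) + \tfrac12 (c_0 + c_1 i + c_2 j + c_3 ij)$$
for some computable integers $c_0, \dots, c_3$. Now the excess is additive under disjoint unions. An isolated vertex has excess~$-\frac12$. A triangle has excess~$\frac12$, and it is a book graph with two upper edges and one lower edge.

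We append $c_3 ij$ isolated vertices if $c_3$ is positive, and $\size{c_3} ij$ triangles if it is negative. We do the same for the other three terms. The code is still a pattern of the required form, and \eqref{E:Tiling} holds. \qed

\section{Undecidability}
\label{S:Main}

\subsection{Reading the defect on the distance}

The three constructions combine as follows.

\begin{prop}
\label{P:Main}
From a tiling system and two positive polynomials $i(m), j(m)$, one can compute a periodic family $(T_m, T'_m)$ and a positive polynomial $k = k(m)$ that satisfy
$$\size{T_m} = 25k^3 + 12k^2 + 3k$$
and, with $\delta = \delta(i(m)+8, j(m)+8)$,
\begin{equation}
\label{E:Main}
25k^2(\delta - 1) \ <\ \dist(T_m, T'_m) - \tfrac32 \size{T_m} \ <\ 25k^2 \delta.
\end{equation}
In particular, $\dist(T_m, T'_m) \le \frac32 \size{T_m}$ holds if and only if the board can be tiled completely. For $i(m) = j(m) = m$, the degree of~$k$ is two.
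\end{prop}

\begin{proof}
Let $G = G_{i(m), j(m)}$ be given by Proposition~\ref{P:Tiling}, and put $D = D(G)$. The number~$k$ of forks is the sum of $3 + \deg v$ over all vertices~$v$ of~$G$. So it is obtained from the pattern for~$G$ by counting letters with positive weights, and it is a positive polynomial in~$m$. For $i(m) = j(m) = m$, its degree is at most two by the form of the pattern, and we have $k \ge m^2$.

Put $p = 25k^2$. We define the codes of $T_m$ and~$T'_m$ by appending $(\ut\op)^{12k^2}$ to those of $T(D, p)$ and~$T'(D, p)$. They are given by patterns, since the passages from~$G$ to~$D$ and from~$D$ to the trees replace each letter with a pattern. The size is $k(p+3) + 12k^2$. The added leaves do not change the distance, as we see by collapsing them.

By \eqref{E:Graph} and~\eqref{E:Tiling}, we have $k + \varphi(D) = \frac32 k + \delta$. Then \eqref{E:Forks} shows that
$$\dist(T_m, T'_m) - \tfrac32 \size{T_m} - p\,\delta$$
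lies between $-18k^2 - \frac{13}2 k$ and $-2k^2 - \frac92 k$. Both numbers lie strictly between $-25k^2$ and~$0$, which is~\eqref{E:Main}.
\end{proof}

\subsection{Proof of Theorem A}

Start from a free tiling system, and apply Proposition~\ref{P:Main} with $i(m) = j(m) = m$. Write $\delta(N)$ for $\delta(N, N)$. A board of side~$N$ includes $\lfloor N/N_0 \rfloor^2$ disjoint boards of side~$N_0$, so we have
$$\delta(N) \ge \lfloor N/N_0 \rfloor^2 \, \delta(N_0).$$
Hence $\delta(N)/N^2$ converges to its supremum~$\lambda$. We have $\lambda = 0$ if and only if every square board can be tiled, that is, by compactness, if and only if the plane can be tiled.

Let $\kappa > 0$ be the leading coefficient of~$k$. Dividing~\eqref{E:Main} by~$\size{T_m}$, we obtain
$$\lim_{m \to \infty} \frac{\dist(T_m, T'_m)}{\size{T_m}} = \frac32 + \frac\lambda\kappa.$$
So the limit exists, and it equals~$3/2$ exactly when the system tiles the plane. By Berger's theorem~\cite{Ber}, no algorithm decides whether a given finite set of Wang tiles does so. \qed

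\subsection{Proof of Theorem B}

Given a periodic family, a nondeterministic machine can write down $T_m$ and~$T'_m$ in time polynomial in~$m$, and then guess and check a path of length at most $\frac32 \size{T_m}$. So the set considered is a spectrum by~\cite{JoS}.

Conversely, let $L$ be a spectrum. Some nondeterministic one-tape machine recognizes its elements~$m$, written in unary, in time at most~$i(m)$, where $i$ is a positive polynomial with $i(m) > m$. We construct a second machine that starts on a blank tape with $i(m) + 8$ cells whose two ends are marked. Using several tracks, and without leaving the tape, it recovers~$m$ from the length of the tape and then simulates the first machine. Its running time is at most~$j(m)$ for some positive polynomial~$j$. Once it accepts, it stays forever in an accepting state.

We now use the usual coding of computations by tilings, see for instance~\cite{vEB}. The rows of the board are the successive configurations, and the two neighbour relations enforce the transitions. The tiles allowed along the left and right sides carry the end marks and keep the head on the board. Those allowed along the bottom side describe the initial configuration. Those allowed along the top side carry either no head or an accepting state.

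Then the board with $i(m) + 8$ columns and $j(m) + 8$ rows can be tiled if and only if $m$ belongs to~$L$. Proposition~\ref{P:Main} provides the expected family. \qed

\medskip
Note that the family can be computed from the machine and the bound on its running time.

\subsection{Applications}

Primality can be tested in time polynomial in~$m$, so Theorem~B gives the family mentioned in the introduction. It also excludes closed formulas.

\begin{coro}
There exists a periodic family for which $\dist(T_m, T'_m)$ cannot be computed in time polynomial in~$\log m$. There exists one for which deciding $\dist(T_m, T'_m) \le \frac32 \size{T_m}$, with $m$ written in binary, is $\mathrm{NEXP}$-complete.
\end{coro}

\begin{proof}
By the time hierarchy theorem, some set of integers is decidable in time polynomial in~$m$ but not in time polynomial in~$\log m$. By padding, some $\mathrm{NEXP}$-complete set of integers is recognizable in nondeterministic time polynomial in~$m$. Both sets are spectra, and we apply Theorem~B.
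\end{proof}

In the first family, the distance is given by no finite expression formed from~$m$ and integers by means of addition, subtraction, multiplication, integer division, integer roots, minima, and maxima. Finally, every method for proving lower bounds must miss some periodic family.

\begin{coro}
For every consistent, recursively axiomatized extension of Peano arithmetic, there exists a periodic family for which the statement
\begin{equation}
\label{E:Lower}
\dist(T_m, T'_m) > \tfrac32 \size{T_m} \quad\text{for every } m \ge 1
\end{equation}
is true but cannot be proved in the theory.
\end{coro}

\begin{proof}
Given a Turing machine, let $L$ be the set of all~$m$ such that it halts within $m$~steps. The proof of Theorem~B computes from the machine a family for which \eqref{E:Lower} holds if and only if the machine never halts. A false instance of~\eqref{E:Lower} has a finite counterexample, so the theory proves only true instances. If it proved all of them, the set of nonhalting machines would be recursively enumerable, which it is not.
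\end{proof}

\subsection{Going further}
\label{S:Further}

Our trees branch in every block, whereas those of~\cite{Deh} are thin: each inner node has at least one leaf as a child. Our patterns also use nested exponents, to run through the two dimensions of a board and to make the handles long. Finally, the value~$3/2$ arises because, when the board can be tiled, exactly half of the forks have to be removed. We do not know whether these features can be avoided.

\begin{ques}
Is the asymptotic distance decidable for periodic families of thin trees? Is it decidable for patterns without nested exponents? Is it decidable whether a periodic family is asymptotically diametral, that is, whether $\dist(T_m, T'_m)/\size{T_m}$ tends to~$2$?
\end{ques}

\end{document}
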